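\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\bt}{\mathbf t}
\newcommand{\Der}{\mathbf D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hocolim}{Hocolim}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
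\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{mainquestion}{Question}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{$t$-Structures over a Noetherian base\\ and rigidity of Grothendieck hearts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cD$ be a presentable stable $\infty$-category that is linear over a commutative Noetherian ring $R$. We prove that a $t$-structure in $\cD$ with (Ab.$5$) heart is determined by its fibres over the residue fields of $R$, and that it is generated by a set whenever its fibres are. We assume neither non-degeneracy nor any compatibility with coproducts. In the derived category of $R$, it follows that every (Ab.$5$) heart is a Grothendieck category, that its $t$-structure is determined by a function on $\Spec R$, and that this $t$-structure is compactly generated exactly when the function is monotone. Non-monotone functions also occur, and we find all of them over one-dimensional domains. Over $\mathbb R[x,y,z]$ we exhibit a non-degenerate $t$-structure whose heart is a Grothendieck category if, and only if, the Continuum Hypothesis holds.
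\end{abstract}

\noindent\textbf{Key words and phrases:} $t$-structure, heart, Grothendieck category, fibre, Baer module.\\
\textbf{2020 Mathematics Subject Classification:} 18G80, 18E10, 13D09.

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A $t$-structure $\bt=(\U,\Sigma\V)$, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, selects an Abelian category $\cH=\U\cap\Sigma\V$ inside a triangulated category $\cD$. If $\cD$ has coproducts, this heart is cocomplete. However, its directed colimits need not be exact, that is, Grothendieck's axiom (Ab.$5$) may fail. The following problem has therefore been studied at length, particularly in tilting theory (see the survey \cite{PSsurvey}).

\begin{mainquestion}\label{q1}
Which $t$-structures in $\cD$ have a Grothendieck category as their heart?
\end{mainquestion}

Working in a strong and stable derivator, Saor\'{\i}n, \v{S}\v{t}ov\'{\i}\v{c}ek and Virili \cite{SSV} proved the implications
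\begin{center}
\begin{tabular}{ccccc}
$\bt$ is compactly &$\implies$& $\bt$ is homotopically &$\implies$& $\cH$ is (Ab.$5$),\\
generated && smashing &&
\end{tabular}
\end{center}
where the middle condition asks that $\V$ be closed under directed homotopy colimits (see also \cite[Rem.\,1.3.5.23]{HA}). Several results go in the opposite direction. Parra and Saor\'{\i}n \cite{PS} settled the case of Happel--Reiten--Smal{\o} tilts. Laking \cite{Laking} showed that, in a compactly generated derivator, a non-degenerate $t$-structure with Grothendieck heart is homotopically smashing provided $\V$ is closed under coproducts. Saor\'{\i}n and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} characterized, by means of pure-injective objects, the $t$-structures with Grothendieck heart whose cohomological functor preserves coproducts.

In all these results the $t$-structure is compatible with the coproducts of $\cD$ from the outset. Question~\ref{q1} makes no such assumption, since (Ab.$5$) is a property of $\cH$ alone. This leaves a second problem.

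\begin{mainquestion}\label{q2}
What does the (Ab.$5$) condition on the heart, by itself, impose on a $t$-structure?
\end{mainquestion}

The main test case is the derived category $\Der(R)$ of a commutative Noetherian ring. Neeman \cite{Neeman} classified its localizing subcategories by subsets of $\Spec R$. Alonso Tarr\'{\i}o, Jerem\'{\i}as L\'opez and Saor\'{\i}n \cite{AJS} classified its compactly generated $t$-structures, and Hrbek and Nakamura \cite{HN} proved that these exhaust the homotopically smashing ones. No such description is available for arbitrary $t$-structures, which form a proper class already when $R=\Z$ (see \cite{Stanley}).

\medskip
We show that (Ab.$5$) alone is enough to make a $t$-structure rigid, and that this holds in every category over a Noetherian base. Let $\cD$ be a presentable stable $\infty$-category that is linear over $R$. Examples are the derived categories of dg $R$-algebras, of $R$-linear Grothendieck categories, and of quasi-coherent sheaves on $R$-schemes. Every $t$-structure $\bt$ in $\cD$ induces one in each fibre $\cD_{\kappa(\p)}$, the category of modules in $\cD$ over the residue field at $\p$. We call these the \emph{fibres} of $\bt$. Our main result is proved in Sections~\ref{sec:same} and~\ref{sec:gen}.

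\begin{maintheorem}\label{thmA}
Let $R$ be a commutative Noetherian ring, $\cD$ an $R$-linear presentable stable $\infty$-category, and $\bt$ a $t$-structure in $\cD$ whose heart is (Ab.$5$).
\begin{enumerate}[\rm (1)]
\item If $\bt'$ is a $t$-structure in $\cD$ with (Ab.$5$) heart and with the same fibres as $\bt$, then $\bt'=\bt$.
\item If every fibre of $\bt$ is generated by a set, then so is $\bt$, and its heart is a Grothendieck category.
\end{enumerate}
\end{maintheorem}

Fibrewise detection is known in related settings: see Antieau and Stevenson \cite{AS} for localizing subcategories, Iyama and Kimura \cite{IK} for torsion classes over Noetherian algebras, and Fushimi \cite{Fushimi} for $t$-structures on finite-length derived categories. The difficulty here is that colimits in the heart need not be homotopy colimits, so that localization need not be $t$-exact. We get around this by using that, in an (Ab.$5$) category, the projections of a coproduct are jointly monic. This identifies certain coproducts in the two hearts, and all other objects are then built from these and from the generic fibre.

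When $\cD=\Der(R)$, the fibres of $\bt$ are recorded by the function
\[
\varphi_\bt\colon\Spec R\longrightarrow\Z\cup\{\pm\infty\},\qquad
\varphi_\bt(\p):=\sup\{n\in\Z:\Sigma^{-n}\kappa(\p)\in\U\}.
\]
We call a function $\varphi$ \emph{monotone} if $\varphi(\p)\le\varphi(\q)$ whenever $\p\subseteq\q$. The next theorem is proved in Section~\ref{sec:DR}.

\begin{maintheorem}\label{thmB}
Let $R$ be a commutative Noetherian ring and $\bt$ any $t$-structure in $\Der(R)$ with (Ab.$5$) heart $\cH$. Then $\cH$ is a Grothendieck category, and $\bt$ is the only $t$-structure with (Ab.$5$) heart and with function $\varphi_\bt$. Moreover, the following assertions are equivalent:
\begin{enumerate}[\rm (1)]
\item $\bt$ is compactly generated;
\item $\bt$ is homotopically smashing;
\item $\V$ is closed under coproducts;
\item $\varphi_\bt$ is monotone.
\end{enumerate}
\end{maintheorem}

For $\cH=0$, this recovers Neeman's result that a Bousfield localization of $\Der(R)$ is determined by the residue fields it kills. Combined with \cite[Thm.\,B]{SSV}, it also recovers the theorem of Hrbek and Nakamura. Neither result is used in the proof.

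The four conditions can fail even for a non-degenerate $\bt$. Thus Question~\ref{q1} has solutions that lie outside the results recalled above. In dimension one we find all of them (see Section~\ref{sec:glue}).

\begin{maintheorem}\label{thmC}
Let $R$ be a Noetherian domain of dimension one. Then $\bt\mapsto\varphi_\bt$ is a bijection between
\begin{enumerate}[\rm (1)]
\item the $t$-structures in $\Der(R)$ whose heart is a Grothendieck category;
\item the functions $\varphi\colon\Spec R\to\Z\cup\{\pm\infty\}$ such that $\varphi(0)\ne\varphi(\q)+1$ for every maximal ideal $\q$ with $\varphi(\q)\in\Z$.
\end{enumerate}
\end{maintheorem}

In higher dimension we do not determine which functions occur. Our last results show that the answer depends on the axioms of set theory. Let $R$ be a domain with field of fractions $K\neq R$, and let $m\geq1$. There is a non-degenerate $t$-structure $\bt_m$ in $\Der(R)$ with aisle
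\[
\U_m=\{X: X\otimes_R^{\mathbf L}K/R\in\Der^{\le-1}(R)\text{ and }X\otimes_RK\in\Der^{\le m}(R)\}.
\]
Its function $\varphi_m$ takes the value $m$ at the zero ideal and the value $0$ elsewhere.

\begin{maintheorem}\label{thmD}
For a Noetherian domain $R\ne K$ and an integer $m\ge1$, the following assertions are equivalent:
\begin{enumerate}[\rm (1)]
\item the heart of $\bt_m$ is a Grothendieck category;
\item some $t$-structure with function $\varphi_m$ has an (Ab.$5$) heart;
\item $\pd_RK<m$.
\end{enumerate}
\end{maintheorem}

The proof relies on the solution of the Baer splitting problem by Angeleri H\"ugel, Bazzoni and Herbera \cite{ABH}. A computation of Osofsky \cite{Osofsky} then yields the following consequence.

\begin{maincorollary}\label{corE}
The heart of the $t$-structure $\bt_3$ in $\Der(\mathbb R[x,y,z])$ is a Grothendieck category if, and only if, the Continuum Hypothesis holds.
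\end{maincorollary}

Non-monotone perversities also appear, in connection with semi-Bousfield classes, in recent work of Herbera, Hrbek and Le Gros \cite{HHL}.

\section{Preliminaries and notation}\label{sec:prelim}

This section sets up our conventions and lists the standard facts that we use. Throughout the paper, $R$ is a commutative Noetherian ring, subcategories are full and closed under isomorphisms, and tensor products are derived.

\medskip\noindent
\textbf{Linear categories.}
By an \emph{$R$-linear category} we mean a presentable stable $\infty$-category $\cD$ with an action of $\Der(R)$ that preserves colimits in each variable \cite{HA}. We write $X\otimes M$ for the action of $M\in\Der(R)$ on $X\in\cD$, and $\RHom(M,-)$ for the right adjoint of $-\otimes M$. Colimits in $\cD$ are called homotopy colimits and denoted by $\hocolim$, to distinguish them from colimits in a heart.

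For a commutative $R$-algebra $S$, let $\cD_S$ be the $S$-linear category of $S$-module objects in $\cD$. The forgetful functor $\cD_S\to\cD$ is conservative and preserves homotopy limits and colimits; we omit it from the notation. One has $(\cD_S)_{S'}=\cD_{S'}$ for every commutative $S$-algebra $S'$, and $\Der(R)_S=\Der(S)$.

\medskip\noindent
\textbf{$t$-Structures.}
As in \cite{SSV}, we write a $t$-structure in $\cD$ as $\bt=(\U,\Sigma\V)$, where $\V=\U^\perp$. Its heart is $\cH=\U\cap\Sigma\V$ and its cohomology functors are $H^n_\bt$. The aisle $\U$ is closed under extensions and homotopy colimits, and $\V$ is closed under extensions and homotopy limits. Since $R$ generates $\Der^{\le0}(R)$ under homotopy colimits,
\begin{equation}\label{eq:action}
\U\otimes M\subseteq\U\quad\text{and}\quad\RHom(M,\V)\subseteq\V,\qquad\text{for all }M\in\Der^{\le0}(R).
\end{equation}
The functor $H^0_\bt\colon\U\to\cH$ is left adjoint to the inclusion, and it vanishes exactly on $\Sigma\U$. Hence the colimit of a diagram in $\cH$ is obtained by applying $H^0_\bt$ to its homotopy colimit.

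We say that $\bt$ is \emph{generated by a set} if $\U$ is the closure of a set of objects under extensions and homotopy colimits. In that case $\U$ is presentable \cite[Prop.\,1.4.4.11]{HA}. Its subcategory $\cH$ of discrete objects is then locally presentable, and so has a generator.

\medskip\noindent
\textbf{(Ab.$5$) categories.}
A cocomplete Abelian category is (Ab.$5$) if its directed colimits are exact. It is a \emph{Grothendieck category} if it also has a generator, in which case it has a cogenerator.

In an (Ab.$5$) category, if $X$ is the directed union of subobjects $X_i$, then each subobject $Y\subseteq X$ is the directed union of the $Y\cap X_i$. In particular, the projections $\coprod_iM_i\to M_j$ are \emph{jointly monic}: a subobject killed by all of them meets every finite subsum trivially, so it is zero.

\section{Base change of \texorpdfstring{$t$}{t}-structures}\label{sec:base}

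In this section we fix an $R$-linear category $\cD$ and a $t$-structure $\bt=(\U,\Sigma\V)$ in it. We define the fibres of $\bt$ and then describe the torsion objects of its heart.

\subsection{Fibres}

For a commutative $R$-algebra $S$, let $\U_S$ and $\V_S$ consist of the objects of $\cD_S$ whose underlying objects lie in $\U$ and in $\V$, respectively.

\begin{lemma}\label{lem:base}
The pair $\bt_S:=(\U_S,\Sigma\V_S)$ is a $t$-structure in $\cD_S$. If $S$ is a localization of a quotient of $R$, then the forgetful functor identifies its heart $\cH_S$ with the subcategory of those $M\in\cH$ for which $R\to\End_\cH(M)$ factors through $S$. In this case, $\cH_S$ is (Ab.$5$) whenever $\cH$ is.
\end{lemma}

\begin{proof}
By \eqref{eq:action}, the inclusion $\U\to\cD$ is linear over $\Der^{\le0}(R)$. Its right adjoint $\tau$ therefore induces a right adjoint of the inclusion $\U_S\to\cD_S$, given by $\tau$ on underlying objects \cite[Sec.\,7.3.2]{HA}. This adjoint kills $\V_S$, so $\Hom(\U_S,\V_S)=0$. Moreover, the cone of the counit $\tau X\to X$ lies in $\V_S$ for each $X\in\cD_S$. Thus $\bt_S$ is a $t$-structure.

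Now let $S$ be a localization of a quotient of $R$, and let $M\in\cH$. An $S$-module structure on $M$ is a map of associative algebras in $\Der(R)$ from $S$ to the endomorphism object of $M$ \cite[Sec.\,4.7.1]{HA}. That object has no cohomology in negative degrees, so such a map amounts to a homomorphism of $R$-algebras $S\to\End_\cH(M)$. This describes the essential image.

To see full faithfulness, let $M,N\in\cH_S$. The fibre of $S\otimes_RS\to S$ lies in $\Der^{\le-1}(S)$, so the fibre of $M\otimes_RS\to M$ lies in $\Sigma\U_S$. Hence
\[
\Hom_{\cD_S}(M,N)\cong\Hom_{\cD_S}(M\otimes_RS,N)\cong\Hom_\cD(M,N).
\]
Finally, the subcategory just described is closed in $\cH$ under kernels, cokernels and coproducts, so it inherits (Ab.$5$).
\end{proof}

\begin{definition}
The \emph{fibre} of $\bt$ at $\p\in\Spec R$ is the $t$-structure $\bt_{\kappa(\p)}$ in $\cD_{\kappa(\p)}$.
\end{definition}

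If $S$ is a localization of a quotient of $R$, the fibres of $\bt_S$ are the fibres of $\bt$ at the points of $\Spec S$.

\subsection{Torsion objects}\label{subs:torsion}

Suppose that $\cH$ is (Ab.$5$) and that $R$ is a domain with field of fractions $K\ne R$. The letters $r$ and $s$ denote non-zero elements of $R$, directed by divisibility. Recall that $K/R$ is the directed colimit of the modules $R/r$, where $R/r\to R/rs$ is multiplication by $s$.

For $X\in\cH$, let $X[r]$ and $X/rX$ be the kernel and the cokernel in $\cH$ of multiplication by $r$. Since $X\otimes R/r$ is the cone of this map, there is a truncation triangle
\begin{equation}\label{eq:koszul}
\Sigma(X[r])\longrightarrow X\otimes R/r\longrightarrow X/rX\overset{+}{\longrightarrow}.
\end{equation}
Put $X_K:=H^0_\bt(X\otimes K)\in\cH_K$. This is the colimit in $\cH$ of copies of $X$ along the multiplication maps. By (Ab.$5$), the kernel of $X\to X_K$ is $\bigcup_rX[r]$.

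We call $X$ \emph{torsion} if $X=\bigcup_rX[r]$, or equivalently if $X\otimes K\in\Sigma\U_K$. We say that $X$ has \emph{bounded torsion} if $X=X[r]$ for some $r$, that is, if $X\in\cH_{R/r}$.

Torsion objects are closed under subobjects, quotients and coproducts. Each non-zero torsion object has a non-zero subobject of bounded torsion. For any $X\in\cH$, both the kernel and the cokernel of $X\to X_K$ are torsion; for the cokernel, note that $(-)_K$ is right exact and inverts this map.

\section{\texorpdfstring{$t$}{t}-Structures with the same fibres}\label{sec:same}

The goal of this section is Theorem~\ref{thmA}(1). The proof is by Noetherian induction, and the following proposition is the inductive step.

\begin{proposition}\label{prop:step}
Let $R$ be a domain with field of fractions $K\ne R$. Let $\bt=(\U,\Sigma\V)$ and $\bt'=(\U',\Sigma\V')$ be $t$-structures in an $R$-linear category $\cD$, with (Ab.$5$) hearts $\cH$ and $\cH'$. If $\bt_K=\bt'_K$ and $\bt_{R/r}=\bt'_{R/r}$ for all $r\neq0$, then $\bt=\bt'$.
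\end{proposition}

\begin{proof}
By hypothesis, $\cH$ and $\cH'$ contain the same objects of bounded torsion. Also, an object of $\cH\cap\cH'$ is torsion in $\cH$ exactly when it is torsion in $\cH'$. The situation is symmetric, so each step below also holds with $\bt$ and $\bt'$ interchanged.

\smallskip\noindent
\emph{Step 1: $\Sigma\U\subseteq\U'$ and $\V\subseteq\Sigma\V'$.}
Let $X\in\U$. By \eqref{eq:action} and the hypothesis, $X\otimes K$ and all the $X\otimes R/r$ lie in $\U'$. Hence so does $X\otimes K/R=\hocolim_rX\otimes R/r$. The triangle
\begin{equation}\label{eq:loc}
X\otimes K/R\longrightarrow\Sigma X\longrightarrow\Sigma X\otimes K\overset{+}{\longrightarrow}
\end{equation}
gives $\Sigma X\in\U'$. By symmetry $\Sigma\U'\subseteq\U$, and taking right orthogonals gives $\V\subseteq\Sigma\V'$.

\smallskip\noindent
\emph{Step 2: every torsion object $Z$ of $\cH$ lies in $\U'$.}
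By \eqref{eq:loc}, it is enough to show that $Z\otimes K/R\in\Sigma\U'$. The homotopy colimit of the triangles \eqref{eq:koszul} is a triangle
\[
\Sigma\hocolim_r(Z[r])\longrightarrow Z\otimes K/R\longrightarrow C\overset{+}{\longrightarrow},\qquad C:=\hocolim_r(Z/rZ).
\]
All the objects $Z[r]$ and $Z/rZ$ lie in $\cH'$. So the first term is in $\Sigma\U'$ and $C\in\U'$. It remains to see that $H^0_{\bt'}(C)=0$.

This object is the colimit in $\cH'$ of the $Z/rZ$. Let $f_r\colon Z/rZ\to H^0_{\bt'}(C)$ be a structure map, and let $J$ be its image in $\cH'$. The transition map $Z/rZ\to Z/rsZ$ is induced by multiplication by $s$. Hence $f_r$ vanishes on $Z[s]$, and so the composite $Z[s]\to Z/rZ\to J$ is zero, for every $s$. Now $J$ is killed by $r$, so it belongs to $\cH$. In $\cH$, the maps $Z[s]\to Z/rZ$ are jointly epic because $Z$ is torsion. Therefore $f_r=0$ for all $r$, and the colimit vanishes.

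\smallskip\noindent
\emph{Step 3: a family $(M_i)$ of objects of bounded torsion has isomorphic coproducts in $\cH$ and in $\cH'$.}
Let $P$ be its coproduct in $\cD$. The two coproducts in question are $Z:=H^0_\bt(P)$ and $Z':=H^0_{\bt'}(P)$. By Step~2 we have $Z\in\U'$. The cone of $P\to Z$ lies in $\Sigma^2\U\subseteq\Sigma\U'$, so the induced map
\[
a\colon Z'\longrightarrow H^0_{\bt'}(Z)
\]
is an epimorphism in $\cH'$. Each projection $Z\to M_j$ factors through $H^0_{\bt'}(Z)$, and composing this factorization with $a$ gives the projection $Z'\to M_j$. The latter projections are jointly monic, as $\cH'$ is (Ab.$5$). Hence $a$ is an isomorphism.

Composing $Z\to H^0_{\bt'}(Z)$ with $a^{-1}$, we obtain a map $u\colon Z\to Z'$ compatible with the inclusions of the $M_i$. By symmetry there is such a map $v\colon Z'\to Z$. The universal properties of the two coproducts give $vu=\mathrm{id}_Z$ and $uv=\mathrm{id}_{Z'}$.

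\smallskip\noindent
\emph{Step 4: every torsion object $Z$ of $\cH$ lies in $\cH'$.}
Let $Z_0$ be the coproduct in $\cH$ of the objects $Z[r]$, and consider the exact sequence
\[
0\longrightarrow N\overset{i}{\longrightarrow}Z_0\longrightarrow Z\longrightarrow0\qquad\text{in }\cH.
\]
We have $Z_0\in\cH'$ by Step~3 and $N\in\U'$ by Step~2. In the triangle $\Sigma^{-1}Z\to N\to Z_0\overset{+}{\to}$, the first term lies in $\V\subseteq\Sigma\V'$. So $N\in\Sigma\V'$, and therefore $N\in\cH'$.

The kernel of $i$ in $\cH'$ is torsion, being a subobject of $N$. If it were non-zero, there would be a non-zero map $M\to N$ killed by $i$, with $M$ of bounded torsion. This is impossible, because $M\in\cH$ and $i$ is monic in $\cH$. So $i$ is monic in $\cH'$, and its cone $Z$ lies in $\cH'$.

\smallskip\noindent
\emph{Step 5: $\U\subseteq\U'$.}
By Step~1, it suffices to show that each $X\in\cH$ lies in $\U'$. The kernel of $X\to X_K$ lies in $\cH'$ by Step~4, so we only have to treat the image $Y$ of this map. There is an exact sequence
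\[
0\longrightarrow Y\longrightarrow X_K\overset{p}{\longrightarrow}Z\longrightarrow0\qquad\text{in }\cH,
\]
with $Z$ torsion. Both $X_K$ and $Z$ lie in $\cH'$. Let $c\colon Z\to Q$ be the cokernel of $p$ in $\cH'$. Then $Q$ is torsion in $\cH'$, so $Q\in\cH$ by the symmetric version of Step~4. Since $cp=0$ and $p$ is epic in $\cH$, we get $c=0$. Thus $p$ is epic in $\cH'$, and its fibre $Y$ lies in $\cH'$.

By symmetry, $\U=\U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
Suppose that $\bt\neq\bt'$, and choose an ideal $I$ maximal among those with $\bt_{R/I}\ne\bt'_{R/I}$. By Lemma~\ref{lem:base}, we may replace $R$ by $R/I$ and $\cD$ by $\cD_{R/I}$. So the two $t$-structures agree over every proper quotient of $R$.

The ring $R$ is non-zero, and it is not a field because the fibres agree. By Proposition~\ref{prop:step}, it is not a domain. Take $a\ne0$ with $\Ann(a)\ne0$. Each $X\in\U$ fits into a triangle
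\begin{equation}\label{eq:zerodiv}
X\otimes R/\Ann(a)\longrightarrow X\longrightarrow X\otimes R/a\overset{+}{\longrightarrow},
\end{equation}
whose outer terms lie in $\U_{R/\Ann(a)}=\U'_{R/\Ann(a)}$ and in $\U_{R/a}=\U'_{R/a}$. Hence $\U\subseteq\U'$. By symmetry $\U=\U'$, which is a contradiction.
\end{proof}

\begin{remark}
Neither the (Ab.$5$) nor the Noetherian hypothesis can be removed. In $\Der(\Z)$, tilt the standard $t$-structure at the torsion class generated by $\mathbb Q$ and the finite groups. The result has the same fibres as the standard $t$-structure, but its aisle does not contain $\Z$.

Over a polynomial ring $A$ in infinitely many variables, the residue fields generate a proper localizing subcategory of $\Der(A)$ \cite{BGS}. This subcategory and $\Der(A)$ itself are distinct aisles with zero heart and the same fibres.
\end{remark}

\begin{remark}
A weaker statement survives without (Ab.$5$). If $\dim R=d<\infty$, any two $t$-structures with the same fibres satisfy $\Sigma^d\U\subseteq\U'$. Indeed, a prime filtration of $R$ reduces the claim to domains, and there \eqref{eq:loc} allows an induction on $d$.
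\end{remark}

\section{Generators for the heart}\label{sec:gen}

We now prove Theorem~\ref{thmA}(2), following the same inductive scheme.

\begin{proposition}\label{prop:gen}
Let $R$ be a domain with field of fractions $K\neq R$, and let $\bt$ be a $t$-structure with (Ab.$5$) heart $\cH$ in an $R$-linear category. If $\bt_K$ and all the $\bt_{R/r}$, for $r\ne0$, are generated by sets, then so is $\bt$.
\end{proposition}

\begin{proof}
The torsion objects of $\cH$ form an (Ab.$5$) category, which is generated by the generators of the categories $\cH_{R/r}$. It is thus a Grothendieck category, and we fix a cogenerator $E$ of it. We also fix a generator $G$ of $\cH_K$.

Let $\mathcal Y$ be the class of subobjects $Y\subseteq G^n$ in $\cH$, with $n\ge0$, such that $G^n/Y$ is torsion. Such a $Y$ is determined by the set of maps $G^n\to E$ vanishing on it. So $\mathcal Y$ is a set.

Let $\cP\subseteq\U$ be the closure, under extensions and homotopy colimits, of $\mathcal Y$ together with generating sets of $\bt_K$ and of all the $\bt_{R/r}$. We claim that $\cP=\U$. The class $\cP$ contains $\U_K$ and all the $\U_{R/r}$, so it contains $\Sigma\U$ by \eqref{eq:loc}. It remains to see that $\cH\subseteq\cP$.

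Note first that an object $X\in\cH$ lies in $\cP$ as soon as there is a jointly epic family $Y_i\to X$ with $Y_i\in\cP\cap\cH$. Indeed, the induced map from the coproduct of the $Y_i$ in $\cD$ has its cone in $\Sigma\U$. In particular, all torsion objects lie in $\cP$.

We may therefore assume that $X\subseteq X_K$. Choose an epimorphism $G^{(I)}\to X_K$ in $\cH$, and let $\widetilde X$ be the preimage of $X$. By (Ab.$5$), $\widetilde X$ is the union of the objects $\widetilde X\cap G^{(F)}$, with $F\subseteq I$ finite. These belong to $\mathcal Y$, because $G^{(F)}/(\widetilde X\cap G^{(F)})$ embeds in the torsion object $X_K/X$. They map jointly epically to $X$, so $X\in\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
By Noetherian induction and Lemma~\ref{lem:base}, we may assume that $\bt_{R/I}$ is generated by a set for every ideal $I\ne0$. If $R$ is zero or a field, there is nothing to prove. If $R$ is any other domain, Proposition~\ref{prop:gen} applies. Otherwise, \eqref{eq:zerodiv} shows that generating sets of $\bt_{R/a}$ and $\bt_{R/\Ann(a)}$ together generate $\bt$. In all cases $\bt$ is generated by a set, so its heart has a generator.
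\end{proof}

\section{The derived category of a Noetherian ring}\label{sec:DR}

From now on $\cD=\Der(R)$. We first translate fibres into functions, then find the obstruction that (Ab.$5$) places on such a function, and finally prove Theorem~\ref{thmB}.

\subsection{The function of a \texorpdfstring{$t$}{t}-structure}

A complex of vector spaces is a coproduct of shifts of the field. So, for any $t$-structure $\bt$ in $\Der(R)$, the aisle $\U_{\kappa(\p)}$ equals $\Der^{\le\varphi_\bt(\p)}(\kappa(\p))$, with the obvious meaning for infinite values. In particular,
\begin{equation}\label{eq:dichotomy}
\Sigma^{-n}\kappa(\p)\in\V\iff n>\varphi_\bt(\p),
\end{equation}
a dichotomy observed in \cite[Sec.\,2]{HN}. Thus the fibres of $\bt$ are generated by sets, and they carry the same information as $\varphi_\bt$.

For a monotone function $\varphi$, the class
\[
\U^\varphi:=\{X:H^n(X)_\p=0\text{ for all $\p$ and all }n>\varphi(\p)\}
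\]
is the aisle of a compactly generated $t$-structure $\bt^\varphi$ \cite[Thm.\,3.10 and 3.11]{AJS}. Its function is $\varphi$, and its heart is a Grothendieck category by \cite[Coro.\,D]{SSV}.

\subsection{An obstruction}

A module $B$ over a commutative domain is a \emph{Baer module} if $\Ext^1(B,T)=0$ for every torsion module $T$. The main theorem of \cite{ABH} states that every Baer module is projective.

\begin{proposition}\label{prop:baer}
Let $R$ be a domain with field of fractions $K\ne R$, and let $m\ge1$. Suppose that $\bt$ is a $t$-structure in $\Der(R)$ with (Ab.$5$) heart $\cH$, such that $\varphi_\bt(0)=m$ and $\varphi_\bt(\p)=0$ for all $\p\ne0$. Then $\pd_RK<m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:base} and Theorem~\ref{thmA}(1), each $\bt_{R/r}$ is the standard $t$-structure. So $\cH_{R/r}$ is the category of $R/r$-modules.

Let $T$ be a torsion module. It is the directed union of its submodules $T[s]\in\cH$. Hence $T\in\U$, and $Z(T):=H^0_\bt(T)$ is the colimit of the $T[s]$ in $\cH$. Consider the truncation triangle
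\[
N\longrightarrow T\longrightarrow Z(T)\overset{+}{\longrightarrow},\qquad N\in\Sigma\U.
\]

Fix $r$. The cohomology modules of $T\otimes R/r$ are the directed colimits of those of the complexes $T[s]\otimes R/r$. The same holds for $Z(T)\otimes R/r$. Indeed, by \eqref{eq:koszul}, its cohomology modules are the kernel and the cokernel of $r$ on $Z(T)$ in $\cH$. These commute with directed colimits by (Ab.$5$), and $\cH_{R/r}$ is closed under colimits in $\cH$.

It follows that $N\otimes R/r=0$ for every $r$, so $N$ is a complex of $K$-vector spaces. As $N\in\Sigma\U$, its cohomology lies in degrees at most $m-1$. Applying $\RHom(K,-)$ to the triangle, and using $\RHom(K,N)\cong N$, we find
\[
\Ext^m_R(K,T)\cong\Hom_\cH(\Sigma^{-m}K,Z(T)).
\]

Let $E$ be the injective envelope of $T$, which is again a torsion module. The map $Z(T)\to Z(E)$ is the directed colimit of the monomorphisms $T[s]\to E[s]$, so it is monic in $\cH$. Hence $\Ext^m_R(K,T)$ embeds in $\Ext^m_R(K,E)=0$.

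Since $T$ was arbitrary, an $(m-1)$-st syzygy of $K$ is a Baer module. It is therefore projective.
\end{proof}

We call two primes $\p\subsetneq\q$ \emph{adjacent} if no prime lies strictly between them.

\begin{corollary}\label{cor:gap}
Let $\bt$ be a $t$-structure in $\Der(R)$ with (Ab.$5$) heart, and let $\p\subsetneq\q$ be adjacent primes with $\varphi_\bt(\q)\in\Z$. Then $\varphi_\bt(\p)\ne\varphi_\bt(\q)+1$.
\end{corollary}

\begin{proof}
The ring $S:=(R/\p)_\q$ is a local domain of dimension one, and $\bt_S$ has an (Ab.$5$) heart by Lemma~\ref{lem:base}. If equality held, a shift of $\bt_S$ would satisfy the hypotheses of Proposition~\ref{prop:baer} with $m=1$. Then $\kappa(\p)$ would be a projective $S$-module, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The first two claims are Theorem~\ref{thmA} for $\cD=\Der(R)$. The implications ``(1)$\Rightarrow$(2)$\Rightarrow$(3)'' hold by \cite[Prop.\,7.2]{SSV}.

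\smallskip\noindent
(4)$\Rightarrow$(1). Put $\varphi:=\varphi_\bt$. The $t$-structures $\bt$ and $\bt^\varphi$ have (Ab.$5$) hearts and the same fibres, so they coincide.

\smallskip\noindent
(3)$\Rightarrow$(4). Any two comparable primes are joined by a finite saturated chain. So it suffices to show that $\varphi_\bt(\p)\le\varphi_\bt(\q)$ for adjacent primes $\p\subsetneq\q$, and we may assume that $\varphi_\bt(\q)<+\infty$.

Let $S:=(R/\p)_\q$ and let $x\in S$ be a non-zero non-unit, so that $\kappa(\p)=S[1/x]$. Put $T:=\bigoplus_{i\ge0}S/x^{i+1}$, with canonical generators $e_i$. The telescope resolution of $S[1/x]$ identifies $\Ext^1_S(\kappa(\p),T)$ with the cokernel of the map
\[
T^{\mathbb N}\longrightarrow T^{\mathbb N},\qquad(t_i)_i\longmapsto(t_i-xt_{i+1})_i.
\]
The sequence $(e_i)_i$ is not in the image. Indeed, a preimage would satisfy $t_0=\sum_{i<N}x^ie_i+x^Nt_N$ for all $N$, so every component of $t_0$ would be non-zero. Hence $\Ext^1_S(\kappa(\p),T)\ne0$.

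Let $n>\varphi_\bt(\q)$ be an integer. The summands of $T$ have finite length over $S$, so $\Sigma^{-n}T\in\V_S$ by \eqref{eq:dichotomy} and (3). By \eqref{eq:action}, the complex $\RHom_S(\kappa(\p),\Sigma^{-n}T)$ lies in $\V_S$. It is a complex of $\kappa(\p)$-vector spaces with non-zero cohomology in degree $n+1$, so it has $\Sigma^{-n-1}\kappa(\p)$ as a direct summand. Thus $\varphi_\bt(\p)\le n$.

If $\varphi_\bt(\q)=-\infty$, this gives $\varphi_\bt(\p)=-\infty$. Otherwise it gives $\varphi_\bt(\p)\le\varphi_\bt(\q)+1$, and equality is excluded by Corollary~\ref{cor:gap}.
\end{proof}

\section{Glued \texorpdfstring{$t$}{t}-structures and examples}\label{sec:glue}

In this last section we construct $t$-structures with Grothendieck heart and non-monotone function. This proves Theorems~\ref{thmC} and~\ref{thmD}.

\subsection{A splitting criterion}

Let $R\to R'$ be a flat ring epimorphism, and let $\cT\subseteq\Der(R)$ be the kernel of $-\otimes R'$. Define functors $\Gamma$ and $\Lambda$ by the triangles
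\[
\Gamma X\longrightarrow X\longrightarrow X\otimes R'\overset{+}{\longrightarrow}
\qquad\text{and}\qquad
\RHom(R',X)\longrightarrow X\longrightarrow\Lambda X\overset{+}{\longrightarrow}.
\]
These are the triangles of a recollement of $\Der(R)$ by $\Der(R')$ and $\cT$. In particular, $\Lambda\Gamma\cong\Lambda$ and $\RHom(R',\Lambda X)=0$. Also, $\Lambda$ is fully faithful on $\cT$, with $\Gamma\Lambda T\cong T$ for $T\in\cT$.

Let $(\U^1,\Sigma\V^1)$ be a $t$-structure in $\cT$ and $(\U^2,\Sigma\V^2)$ one in $\Der(R')$, with hearts $\cH^1$ and $\cH^2$. By \cite[Thm.\,1.4.10]{BBD}, they glue to a $t$-structure $\bt=(\U,\Sigma\V)$ in $\Der(R)$, where
\begin{align*}
\U&=\{X:\Gamma X\in\U^1\text{ and }X\otimes R'\in\U^2\},\\
\V&=\{X:\Gamma X\in\V^1\text{ and }\RHom(R',X)\in\V^2\}.
\end{align*}
It is non-degenerate if both given $t$-structures are. Each residue field lies either in $\cT$ or in $\Der(R')$, so $\varphi_\bt$ can be read off from $\U^1$ and $\U^2$.

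\begin{lemma}\label{lem:split}
If $\RHom(R',T)\in\Sigma\U^2$ for all $T\in\cH^1$, then the heart $\cH$ of $\bt$ is equivalent to $\cH^1\times\cH^2$.
\end{lemma}

\begin{proof}
For $T\in\cH^1$ we have $\Lambda T\otimes R'\cong\Sigma\RHom(R',T)\in\Sigma^2\U^2$, and so $\Lambda T\in\cH$. Clearly $\cH^2\subseteq\cH$. For $Y\in\cH^2$, we have $\Hom(Y,\Lambda T)=0$ and $\Hom(\Lambda T,Y)\cong\Hom(\Lambda T\otimes R',Y)=0$. Hence $(T,Y)\mapsto\Lambda T\oplus Y$ is a fully faithful functor $\cH^1\times\cH^2\to\cH$.

Given $X\in\cH$, put $T:=\Gamma X\in\cH^1$ and $Y:=\RHom(R',X)\in\Sigma\V^2$. In the triangle $Y\to X\to\Lambda T\to\Sigma Y$, the last map factors through $\Lambda T\otimes R'\in\Sigma^2\U^2$ and has its target in $\Sigma^2\V^2$. So it vanishes, and $X\cong\Lambda T\oplus Y$. Finally $Y\in\cH^2$, as it is a direct summand of $X$.
\end{proof}

\subsection{Domains of dimension one}

\begin{proof}[Proof of Theorem~\ref{thmC}]
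The assignment is injective by Theorem~\ref{thmB}, and it takes values in the stated set by Corollary~\ref{cor:gap}. For surjectivity, let $\varphi$ be as in (2). Put $m:=\varphi(0)$, and let $B$ be the set of maximal ideals $\q$ with $\varphi(\q)<m$.

Every torsion $R$-module is the direct sum of its primary components. Let $R'\subseteq K$ be the preimage of the sum of the $\q$-primary components of $K/R$ with $\q\in B$. Then $R'_\q=K$ for $\q\in B$, and $R'_\q=R_\q$ for the other maximal ideals. So $R'$ is a subring of $K$, the map $R\to R'$ is a flat epimorphism, and $\Spec R'=\Spec R\setminus B$. The ring $R'$ is Noetherian by the Krull--Akizuki theorem. Moreover $\pd_RR'\le1$, since a flat $R$-module has projective dimension at most $\dim R$ \cite{RG}.

The category $\cT$ is the product, over $\q\in B$, of the categories of complexes with $\q$-primary cohomology. In the factor at $\q$, take as aisle the complexes with cohomology in degrees at most $\varphi(\q)$. This defines $\U^1$. The heart $\cH^1$ is a product of categories of primary modules, so it is a Grothendieck category.

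The restriction of $\varphi$ to $\Spec R'$ is monotone. Let $\U^2$ be the aisle of the associated compactly generated $t$-structure in $\Der(R')$. Its heart $\cH^2$ is also a Grothendieck category.

The glued $t$-structure has function $\varphi$, so it remains to check the hypothesis of Lemma~\ref{lem:split}. If $m=-\infty$ then $\cT=0$, and if $m=+\infty$ then $\U^2=\Der(R')$. If $m\in\Z$, our assumption gives $\varphi(\q)\le m-2$ for all $\q\in B$. Then every $T\in\cH^1$ lies in $\Der^{\le m-2}(R)$, and
\[
\RHom(R',T)\in\Der^{\le m-1}(R')\subseteq\Sigma\U^2.\qedhere
\]
\end{proof}

\subsection{Dependence on the Continuum Hypothesis}

Let $R$ be a domain with field of fractions $K\ne R$, and take $R'=K$. Then $\Gamma X=\Sigma^{-1}X\otimes K/R$. The $t$-structure $\bt_m$ of the Introduction is glued from the standard $t$-structure of $\cT$ and from the one in $\Der(K)$ with aisle $\Der^{\le m}(K)$. In particular, it is non-degenerate and has function $\varphi_m$.

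\begin{proof}[Proof of Theorem~\ref{thmD}]
The implication ``(1)$\Rightarrow$(2)'' is clear, and ``(2)$\Rightarrow$(3)'' is Proposition~\ref{prop:baer}. If (3) holds, then $\RHom(K,T)\in\Der^{\le m-1}(K)$ for every torsion module $T$. By Lemma~\ref{lem:split}, the heart of $\bt_m$ is then the product of the category of torsion modules and the category of $K$-vector spaces. This is a Grothendieck category.
\end{proof}

\begin{example}
For $R=\Z$, the heart of $\bt_2$ is a Grothendieck category, while that of $\bt_1$ is not (Ab.$5$). The injective envelope of $\Z/p$ in the heart of $\bt_2$ is $\Lambda(\Z(p^\infty))=\Sigma\widehat{\Z}_p$. So this object is the colimit in the heart of the chain $\Z/p\subseteq\Z/p^2\subseteq\cdots$, whose homotopy colimit is $\Z(p^\infty)$.

By Theorem~\ref{thmB}, the co-aisle of $\bt_2$ is not closed under coproducts. Since $\bt_2$ is non-degenerate, its cohomological functor does not preserve coproducts either. Thus the hypotheses on coproducts in \cite{Laking} and \cite{SS} do not follow from the heart being a Grothendieck category.
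\end{example}

\begin{proof}[Proof of Corollary~\ref{corE}]
Let $R=\mathbb R[x,y,z]$. By \cite{Osofsky}, $\pd_RK=2$ if $2^{\aleph_0}=\aleph_1$, and $\pd_RK=3$ otherwise. Now apply Theorem~\ref{thmD} with $m=3$.
\end{proof}

\end{document}
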